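\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks[3]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\lec}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\nr}[2]{\|#1\|_{#2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{~#1~}}\par\nopagebreak}

\title[Cubic ``good'' Boussinesq equation below $L^2$]{Global well-posedness below $L^2$ for the cubic ``good'' Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

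\begin{document}

\begin{abstract}
We prove that the ``good'' Boussinesq equation on $\R$ with defocusing cubic nonlinearity is globally well-posed for real data of any size in $H^s$, for some $s<0$.
The local statement holds for every polynomial nonlinearity of degree at most four with a defocusing cubic term, and for the corresponding Schr\"odinger equations without gauge invariance.
In this range the solution map is not uniformly continuous, so we iterate around the integrable cubic Schr\"odinger flow instead of the linear flow.
The main tool is a bound, polynomial in the mass, for the linearization of that flow.
Global existence follows from almost conservation of truncated energies.
This improves the local result for $s\ge0$ of Linares (1993) and the global result for $s>\frac23$ of Farah and Linares (2010).
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the ``good'' Boussinesq equation (GB)
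\begin{equation}\label{gB}
\left\{\begin{aligned}
&\p_t^2v-\p_x^2v+\p_x^4v+\p_x^2f(v)=0,\qquad (t,x)\in[-T,T]\times\R,\\
&v(0,x)=v_0(x),\quad \p_tv(0,x)=v_1(x),
\end{aligned}\right.
\end{equation}
where $f(v)=\alpha_2v^2-\alpha_3v^3+\alpha_4v^4$ has real coefficients.
Such equations model nonlinear strings \cite{Z74} and shape-memory alloys \cite{FLS87}.
Our goal is to solve \eqref{gB} in Sobolev spaces of negative index in the defocusing case $\alpha_3>0$.

We first recall what is known.
After the work of Bona and Sachs \cite{BS88} on smooth solutions, Linares \cite{L93} obtained local well-posedness (LWP) at the $L^2$ level.
For $f(v)=v^2$ the threshold was determined by Kishimoto \cite{K13}: the problem is locally well-posed in $H^s\times H^{s-2}$ for $s\ge-\frac12$, and ill-posed for smaller $s$.
Harrop-Griffiths \cite{HG26} and Chen and Shan \cite{CS26} recently made this result global for small data, using complete integrability.
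No Lax pair is known for $f(v)=-v^3$, and the theory is much less complete.
Okamoto \cite{O17} proved norm inflation below the scaling index $-\frac12$, but we know of no LWP result with $s<0$.
The conserved energy lies at the $H^1$ level, and Farah and Linares \cite{FL10} proved global well-posedness for $s>\frac23$.

The obstruction at $s=0$ is seen from the reduction to a Schr\"odinger equation in \cite{KT10,K13}.
With $J^2:=1-\p_x^2$, the function $u:=v+iJ^{-2}\p_tv$ satisfies
\begin{equation}\label{gB'}
i\p_tu+\p_x^2u=\tfrac12(u-\bar u)-(1-J^{-2})f\big(\tfrac{u+\bar u}2\big),
\end{equation}
and \eqref{gB} in $H^s\times H^{s-2}$ is equivalent to \eqref{gB'} in $H^s$.
If $\alpha_3>0$, we multiply $u$ by $(3\alpha_3/16)^{1/2}$ and arrive at an equation of the form
\begin{equation}\label{pNLS}
i\p_tu+\p_x^2u=2|u|^2u+\nu u+F_1(u,\bar u)+J^{-2}F_2(u,\bar u),\qquad u(0)=u_0.
\end{equation}
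Here $\nu\in\R$, and $F_1,F_2$ are complex polynomials of degree at most four without constant term, such that $F_1$ contains neither $u$ nor $|u|^2u$.
The leading part is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\p_tq+\p_x^2q=2|q|^2q .
\end{equation}
Its flow $S(t)$ is global and smooth on $L^2$ \cite{T87}.
For $s<0$, however, Christ, Colliander and Tao \cite[Theorem~2]{CCT03} showed that on some ball of $H^s$ the solution map is not uniformly continuous into $C([-T,T];H^s)$, for any $T>0$.
This rules out the method of \cite{BT06,K13}, in which one modifies the $X^{s,b}$ spaces until the Picard iteration converges.

For \eqref{NLS} itself the obstruction was overcome by Harrop-Griffiths, Killip and Vi\c{s}an \cite[Theorem~1.1]{HKV24}: for every $s>-\frac12$, the flow extends from the Schwartz class to a jointly continuous map $\R\times H^s\to H^s$.
Their method of commuting flows requires exact integrability.
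Without integrability one has a priori bounds and weak solutions \cite{CCT08,KoT07}, and Ifrim, Martinez and Tataru \cite{IMT26} have obtained global dispersive bounds for a class of cubic equations with small data in negative Sobolev spaces.
Bounds on a single solution do not, however, give uniqueness or continuous dependence.
Table~1 summarizes the situation.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Equation on $\R$&Local well-posedness&Global well-posedness\\
\hline
GB, $f=v^2$&$s\ge-\frac12$ $^*$ \cite{K13}&$s\ge-\frac12$, small data \cite{HG26,CS26}\\
NLS \eqref{NLS}&$s>-\frac12$ $^*$ \cite{HKV24}&$s>-\frac12$ $^*$ \cite{HKV24}\\
GB, $f=-v^3$&$s\ge0$ \cite{L93}&$s>\frac23$ \cite{FL10}\\
\hline
\end{tabular}
\medskip
\caption{Earlier results. An asterisk marks an optimal range. The first two equations are integrable.}
\end{table}

We now state the main result.
The space $X^r_T$ is a standard Bourgain space of regularity $r$, defined in Section~\ref{sec_pre}.

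\begin{thm}\label{thm_main}
There are absolute constants $\e_0\ge\e_1>0$ with the following properties.

(I) Let $-\e_0\le s<0$ and $B>0$.
There is $T>0$, depending only on $B$ and the equation, such that \eqref{pNLS} has a solution $u\in C([-T,T];H^s)\cap X_T^{-1/50}$ for every $u_0\in H^s$ with $\nr{u_0}{H^{-\e_0}}\le B$.
The solution is unique in $X^{-1/50}_T$ and satisfies
\[ u-e^{-i\nu t}S(t)u_0\in C([-T,T];H^{1/10}). \]
The map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.
On some ball of $H^s$ it is not uniformly continuous, however small $T$ is.

(II) Let $f(v)=-v^3$ and $-\e_1\le s<0$.
If $v_0\in H^s$ and $v_1=\p_x\beta_0$ with $\beta_0\in H^{s-1}$ are real, then the solution of \eqref{gB'} given by (I) extends to all $t\in\R$.
\end{thm}

\begin{cor}
If $\alpha_3>0$, then \eqref{gB} is locally well-posed in $H^s\times H^{s-2}$ for $-\e_0\le s<0$.
If $f(v)=-v^3$, it is globally well-posed for data in $H^s\times\p_xH^{s-1}$, $-\e_1\le s<0$.
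\end{cor}

The constants $\e_0,\e_1$ can be computed from the proof, but they are very small, and we do not determine the optimal regularity.
The restriction on the degree in (I) is necessary, since a polynomial Schr\"odinger nonlinearity with a term of degree five or more produces norm inflation for every $s<0$ \cite{K19}.

The proof of (I) rests on a balance of derivatives.
The terms $F_1$ and $J^{-2}F_2$ gain a fixed number of derivatives.
On the other hand, an $H^s$ datum carries mass $O(N^{2|s|})$ at frequencies up to $N$, and Gronwall's inequality bounds the linearized NLS flow only by an exponential of a power of this mass.
We prove a polynomial bound instead (Proposition~\ref{prop_key}).
The linearized flow then loses only $O(|s|)$ derivatives, and $u-e^{-i\nu t}S(t)u_0$ can be found by contraction.

Splitting a solution into a rough explicit part and a smoother remainder goes back to Bourgain \cite{B96}.
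The closest precedent we know for perturbing an integrable flow at negative regularity is the work of Gassot and Laurens \cite{GL25} on the periodic Benjamin--Ono equation.
Proposition~\ref{prop_key} starts from Kaup's expansion in squared eigenfunctions \cite{Ka76}.
Its terms may be exponentially large, and we remove the large parts by a contour deformation adapted to the level curves of a Jost solution.
For (II) we combine almost conservation laws, as in \cite{CKSTT02,FL10}, with the bilinear virial identities of Planchon and Vega \cite{PV09}, in a bootstrap of the type introduced by Ifrim and Tataru \cite{IT23}.

In Section~\ref{sec_pre} we fix the function spaces and prove (I), assuming the linearized estimate.
Section~\ref{sec_lax} contains the necessary bounds for the Lax system, and the linearized estimate is proved in Section~\ref{sec_lin}.
Part (II) is proved in Section~\ref{sec_gwp}.

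\section{Preliminaries}\label{sec_pre}

The letters $K,N$ denote dyadic numbers.
The projection $P_{\le K}$ has a smooth, real, even symbol, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$.
We put $P_1:=P_{\le1}$ and $P_K:=P_{\le K}-P_{\le K/2}$ for $K\ge2$.
Let $\cS:=i\p_t+\p_x^2$ and
\[ \nr{u}{X^{r,b}}:=\nr{\LR\xi^r\LR{\tau+\xi^2}^b\tilde u}{L^2_{\tau,\xi}},\]
where $\tilde u$ is the spacetime Fourier transform.
We fix
\[ b=0.502,\qquad b'=0.495,\qquad \vartheta=1-b-b',\qquad \sg=\tfrac1{50}. \]
For $0<T\le1$, let $X^r_T$ and $Y^r_T$ be the restrictions of $X^{r,b}$ and $X^{r,-b'}$ to $[-T,T]\times\R$.
Then $X^r_T\hookrightarrow C([-T,T];H^r)$, and (see \cite{GTV97})
\begin{equation}\label{lin}
\nr w{X^r_T}\lec\nr{w(0)}{H^r}+T^\vartheta\nr{\cS w}{Y^r_T}.
\end{equation}

Replacing $u$ by $e^{i\nu t}u$, we write \eqref{pNLS} as
\begin{equation}\label{pNLS'}
\cS u=2|u|^2u+R(u).
\end{equation}
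The monomials in $R$ now carry factors $e^{ik\nu t}$, which act boundedly on all our spaces.

\begin{lem}\label{lem_multi}
Let $2\le k\le4$, let $\Gamma$ be the set where $(\tau_0,\xi_0)=\sum_{j=1}^k\pm(\tau_j,\xi_j)$ for a fixed choice of signs, and put $d:=\max_{0\le i,j\le k}|\xi_i-\xi_j|$. Then
\begin{equation}\label{multi}
\int_\Gamma\LR d^{2/5}\prod_{j=0}^k|\tilde u_j(\tau_j,\xi_j)|\lec\prod_{j=0}^k\nr{u_j}{X^{0,b'}}.
\end{equation}
If $r\le r_1+r_2+r_3$ and $\max(r,0)+\sum_j\max(-r_j,0)\le\frac25$, then
\begin{equation}\label{tri}
\nr{u_1\bar u_2u_3}{Y^r_T}\lec\nr{u_1}{X^{r_1}_T}\nr{u_2}{X^{r_2}_T}\nr{u_3}{X^{r_3}_T}.
\end{equation}
Moreover, $R(0)=0$ and
\begin{equation}\label{smooth}
\nr{R(u)-R(u')}{Y_T^{1/5}}\lec\big(1+\nr u{X_T^{-\sg}}+\nr{u'}{X_T^{-\sg}}\big)^3\nr{u-u'}{X_T^{-\sg}}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\tilde u_j\ge0$ is supported where $\LR{\tau+\xi^2}\sim M_j$, and $\nr{u_j}{L^2}=1$.
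The $L^6$ Strichartz estimate and interpolation give $\nr{u_j}{L^p}\lec M_j^{\frac32(\frac12-\frac1p)}$ for $2\le p\le6$.
Taking $p=k+1$, we bound the integral without weight by $\prod M_j^{9/20}$.
With the weight $|\xi_i-\xi_j|^{1/2}$, we apply the bilinear Strichartz estimate \cite[Lemma~3.6]{K13}: the weighted product of $u_i$ and $u_j$, with or without conjugates, has $L^2$ norm $O((M_iM_j)^{1/2})$.
Placing the other factors in $L^{2(k-1)}$, we get $\prod M_j^{1/2}$.
By H\"older's inequality the weight $\LR d^{2/5}$ gives $\prod M_j^{0.49}$.
Since $b'>0.49$, summation proves \eqref{multi}.

Let $N\sim\max_j\LR{\xi_j}$.
Either $N\lec\LR d$, or all $\LR{\xi_j}$ are comparable.
In both cases $\LR{\xi_0}^r\prod_{j=1}^3\LR{\xi_j}^{-r_j}\lec\LR d^{2/5}$, so \eqref{tri} follows by duality.

For a monomial of degree $2$, $3$ or $4$ other than $|u|^2u$, the signs in $\Gamma$ do not add up to $1$.
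This forces $N\lec\LR d$, and $\frac15+4\sg\le\frac25$ gives \eqref{smooth} for such terms.
For $\bar u$ we use $\LR\xi^2\lec\LR{\tau+\xi^2}\LR{\tau-\xi^2}$.
For $J^{-2}(|u|^2u)$ we use \eqref{tri} with $r=-3\sg$, and $J^{-2}u$ is trivial.
\end{proof}

The linearization of \eqref{NLS} at a solution $q$ is
\[ \cL_qw:=\cS w-4|q|^2w-2q^2\bar w. \]
The following is the key estimate. Its proof occupies Sections~\ref{sec_lax} and \ref{sec_lin}.

\begin{prop}\label{prop_key}
Let $q$ be a Schwartz solution of \eqref{NLS} and $\ka:=1+\nr{q(0)}{L^2}^2$.
If $w$ is a Schwartz solution of $\cL_qw=0$, then
\[ \nr{w(t)}{H^r}\lec\ka^9\nr{w(0)}{H^r}\qquad\text{for }|t|\le1,\ |r|\le\tfrac25, \]
with an absolute implicit constant.
\end{prop}

\begin{lem}\label{lem_L2}
There is an absolute constant $A\ge1$ such that the following holds.
Let $q=S(\cdot)q_0$ with $q_0\in L^2$, $\ka=1+\nr{q_0}{L^2}^2$, $|r|\le\frac25$ and $T\le1$.
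Then the problem $\cL_qw=g$, $w(0)=w_0$ has a unique solution in $X^r_T$, and
\begin{equation}\label{L2lin}
\nr w{X^r_T}\lec\ka^A\big(\nr{w_0}{H^r}+T^\vartheta\nr g{Y^r_T}\big).
\end{equation}
Moreover, for $-\frac25\le r\le0$,
\begin{equation}\label{L2diff}
\nr{S(\cdot)q_0-S(\cdot)q_0'}{X^r_1}\lec\big(1+\nr{q_0}{L^2}^2+\nr{q_0'}{L^2}^2\big)^A\nr{q_0-q_0'}{H^r}.
\end{equation}
\end{lem}

\begin{proof}
Put $\tau:=c\ka^{-1/\vartheta}$ with $c$ small.
On any interval of length at most $\tau$, the estimates \eqref{lin}, \eqref{tri} and conservation of mass bound the $X^0$ norm of $q$ by $C\ka^{1/2}$.
They also show that the linear problem is uniquely solvable there, and that \eqref{L2lin} holds without the factor $\ka^A$.
The propagator depends continuously on $q_0\in L^2$ as an operator on $H^r$, so Proposition~\ref{prop_key} extends to $q_0\in L^2$ and $w(0)\in H^r$.

Divide $[-T,T]$ into $O(\tau^{-1})$ such intervals.
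On each of them the forcing contributes $O(T^\vartheta\nr g{Y^r_T})$ in $H^r$ at the endpoint, and we propagate this contribution by Proposition~\ref{prop_key}. Hence
\[ \sup_{|t|\le T}\nr{w(t)}{H^r}\lec\ka^9\big(\nr{w_0}{H^r}+\tau^{-1}T^\vartheta\nr g{Y^r_T}\big). \]
We now apply the short-time estimate on overlapping intervals and sum with a smooth partition of unity.
This costs a fixed power of $\tau^{-1}$ and proves \eqref{L2lin}.
Differentiating the flow along the segment from $q_0$ to $q_0'$ gives \eqref{L2diff}.
\end{proof}

Set $\e_0:=\sg/(8A+2)$.
For the rest of this section $\nr{u_0}{H^{-\e_0}}\le B$, and constants may depend on $B$.
Put $z:=S(\cdot)u_0$ and $z_N:=S(\cdot)P_{\le N}u_0$.
The mass of $z_N$ is $O(N^{2\e_0})$, so \eqref{L2diff} gives $\nr{z_{2N}-z_N}{X_1^{-r}}\lec N^{\sg/2-r}$ for $0\le r\le\frac25$.
Therefore
\begin{equation}\label{z}
\nr z{X_1^{-\sg}}+\nr{z_N}{X_1^{-\sg}}\lec1,\qquad\nr{z-z_N}{X_1^{-r}}\lec N^{\sg/2-r}\quad(\sg\le r\le\tfrac25),
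\end{equation}
and $z$ solves \eqref{NLS}, the product being defined by \eqref{tri}.
If $z'$ arises from another such datum $u_0'$, then \eqref{L2diff} and \eqref{z} give
\begin{equation}\label{holder}
\nr{z-z'}{X_1^{-\sg}}\lec\inf_N\big(N^{\sg/2}\nr{u_0-u_0'}{H^{-\e_0}}+N^{-\sg/2}\big)\lec\nr{u_0-u_0'}{H^{-\e_0}}^{1/2}.
\end{equation}

The next lemma inverts $\cL_z$ with a loss of $\sg$ derivatives.

\begin{lem}\label{lem_rough}
Let $0\le r\le5\sg$, and let $T$ be small depending on $B$.
For $g\in Y_T^{r+\sg}$ there is a unique $w\in X^r_T$ with $\cL_zw=g$ and $w(0)=0$.
It satisfies $\nr w{X^r_T}\lec T^\vartheta\nr g{Y_T^{r+\sg}}$.
\end{lem}

\begin{proof}
We use \eqref{tri} and \eqref{z}, placing $z-z_N$ in $X^{-4\sg}_T$ and the other factor $z$ or $z_N$ in $X_T^{-\sg}$. This gives
\begin{equation}\label{err}
\nr{(\cL_z-\cL_{z_N})w}{Y_T^{\rho-5\sg}}\lec N^{-3\sg}\nr w{X_T^\rho}\qquad(0\le\rho\le11\sg).
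\end{equation}
Let $w_K$ solve $\cL_{z_{K^2}}w_K=P_Kg$ with $w_K(0)=0$.
Since $4A\e_0\le\sg/2$, \eqref{L2lin} yields
\[ \nr{w_K}{X^\rho_T}\lec T^\vartheta K^{\rho-r-\sg/2}\nr g{Y_T^{r+\sg}}\qquad(|\rho|\le\tfrac25). \]
With $\rho=r$ we see that $\mathcal Gg:=\sum_Kw_K$ defines an operator $Y_T^{r+\sg}\to X^r_T$ of norm $O(T^\vartheta)$.
With $\rho=r+6\sg$ and \eqref{err} we obtain
\[ \nr{\cL_z\mathcal Gg-g}{Y_T^{r+\sg}}\lec T^\vartheta\sum_KK^{-\sg/2}\nr g{Y_T^{r+\sg}}. \]
For small $T$, a Neumann series gives the solution and its bound.

If $w\in X^0_T$, $\cL_zw=0$ and $w(0)=0$, then $\cL_{z_N}w=(\cL_{z_N}-\cL_z)w$.
By \eqref{L2lin} and \eqref{err}, $\nr w{X_T^{-5\sg}}\lec N^{\sg/2-3\sg}\nr w{X^0_T}$ for every $N$. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (I)]
\emph{Existence.}
For later use we add to \eqref{pNLS'} a forcing term $g$ with $\nr g{Y^{6\sg}_T}\le B$.
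The function $u=z+w$ is a solution if and only if $w(0)=0$ and
\[ \cL_zw=\mathcal F_z(w):=4z|w|^2+2\bar zw^2+2|w|^2w+R(z+w)+g. \]
By \eqref{tri}, \eqref{smooth} and \eqref{z}, $\mathcal F_z$ is bounded and Lipschitz from the unit ball of $X_T^{5\sg}$ to $Y_T^{6\sg}$.
By Lemma~\ref{lem_rough}, $\cL_z^{-1}\mathcal F_z$ is a contraction of this ball for $T\le T(B)$.
Its fixed point belongs to $C([-T,T];H^{1/10})$, while $z\in C(\R;H^s)$ by \cite{HKV24}.

\emph{Dependence on the data.}
For two solutions $z+w$ and $z'+w'$ with $g=0$, we have
\[ \cL_z(w-w')=(\cL_{z'}-\cL_z)w'+\mathcal F_z(w)-\mathcal F_{z'}(w'). \]
By Lemma~\ref{lem_multi}, the right side has $Y^{3\sg}_T$ norm $O(\nr{z-z'}{X_T^{-\sg}}+\nr{w-w'}{X_T^{2\sg}})$.
For small $T$, Lemma~\ref{lem_rough} with $r=2\sg$ and \eqref{holder} give
\[ \nr{w-w'}{X_T^{2\sg}}\lec\nr{u_0-u_0'}{H^{-\e_0}}^{1/2}. \]
Thus $u_0\mapsto w\in C([-T,T];H^s)$ is uniformly continuous.
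The map $u_0\mapsto z$ is continuous by \cite{HKV24}, and not uniformly continuous by \cite{CCT03}.
Both properties pass to $u_0\mapsto z+w$.

\emph{Uniqueness.}
Let $u\in X_T^{-\sg}$ be any solution with datum $u_0$, and fix an extension of it in $X^{-\sg,b}$.
For large $N$, the pigeonhole principle gives $N'\in[N,2N]$ such that the part of $u$ with frequencies in $W:=\{||\xi|-N'|\le N^{1/2}\}$ has $X^{-\sg,b}$ norm $O(N^{-1/4})$.
Let $\Pi$ be the sharp projection to $|\xi|\le N'$, and put
\[ g_N:=\Pi(|u|^2u)-|\Pi u|^2\Pi u. \]
In every interaction contributing to $g_N$, the output frequency satisfies $|\xi_0|\le6N$, and $|\xi_0|$ and some $|\xi_j|$ lie on opposite sides of $N'$.
If $\xi_j\in W$, then \eqref{tri} with $r=-3\sg$, applied to the absolute values of the Fourier transforms, bounds the contribution by $O(N^{9\sg-1/4})$ in $Y^{6\sg}_T$.
Otherwise $d\ge N^{1/2}$, all frequencies are $O(d^2)$, and \eqref{multi} applies because $18\sg\le\frac25$.
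Hence $g_N$ is bounded in $Y_T^{6\sg}$.

Now $\Pi u\in X^0_T$ solves NLS with the bounded forcing $2g_N+\Pi R(u)$.
The existence part, with $R=0$, gives a solution $S(\cdot)\Pi u_0+w_N$ of the same problem with $\nr{w_N}{X^{5\sg}_{T'}}\le1$, where $T'$ is independent of $N$.
Solutions in $X^0_{T'}$ are unique by \eqref{lin} and \eqref{tri}, so this solution is $\Pi u$.
Letting $N\to\infty$ and using \eqref{holder}, we find that $u-z$ lies in the unit ball of $X^{5\sg}_{T'}$.
It is therefore the fixed point constructed above.
The argument can be restarted at any time at which the two solutions agree, so they agree on $[-T,T]$.
\end{proof}

\section{Estimates for the Lax system along level curves}\label{sec_lax}

In this section and the next, $q$ and $\ka$ are as in Proposition~\ref{prop_key}, and $\eta:=\ka^{-1}$.
The $L^2$ theory \cite{T87} bounds $q$ in $L^4_tL^\infty_x$ by $C\ka^{1/2}$ on intervals of length $c\ka^{-2}$. Summing, we get
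\begin{equation}\label{L1Linf}
\eta\int_{-1}^1\nr{q(t)}{L^\infty}\,dt\lec1.
\end{equation}

Equation \eqref{NLS} is the compatibility condition of the Zakharov--Shabat system
\begin{equation}\label{lax}
\p_x\gamma=\begin{pmatrix}-i\la&q\\ \bar q&i\la\end{pmatrix}\gamma,\qquad
\p_t\gamma=\begin{pmatrix}-2i\la^2-i|q|^2&2\la q+iq_x\\ 2\la\bar q-i\bar q_x&2i\la^2+i|q|^2\end{pmatrix}\gamma.
\end{equation}
We recall the standard facts on Jost solutions \cite[Part~I, Chapter~I]{FT87}.
Put $\zeta:=\la x+2\la^2t$.
There are solutions $\phi,\psi$ of \eqref{lax}, continuous in $\Im\la\ge0$ and holomorphic in $\Im\la>0$, with $e^{i\zeta}\phi\to(1,0)^T$ as $x\to-\infty$ and $e^{-i\zeta}\psi\to(0,1)^T$ as $x\to+\infty$.
The Wronskian $a(\la):=\det(\phi,\psi)$ is independent of $(t,x)$ and has no zeros.
Uniformly in $x$, and with constants depending on $q$,
\begin{equation}\label{asym}
|e^{i\zeta}\phi-(1,0)^T|+|e^{-i\zeta}\psi-(0,1)^T|+|a-1|=O(\LR\la^{-1}).
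\end{equation}
We use \eqref{asym} only to justify limits.

For $\xi\in\R$ we evaluate $\psi$ at $\la=\xi+i\eta$ and define the following functions of $(t,x)$:
\[ n_\xi:=|\psi_2|^2-|\psi_1|^2,\qquad\theta_\xi:=-\log n_\xi,\qquad m_\xi:=|\psi|^2/n_\xi. \]
The defocusing sign enters through the positivity of $n_\xi$.

\begin{lem}\label{lem_m}
For $\la=\xi+i\eta$ we have $n_\xi=2\eta\int_x^\infty|\psi|^2>0$, and
\[ \p_x\theta_\xi=2\eta m_\xi,\qquad1\le m_\xi\lec\ka^2,\qquad|\phi||\psi|\le2m_\xi|a|. \]
\end{lem}

\begin{proof}
By \eqref{lax}, $\p_xn_\xi=-2\eta|\psi|^2$, which gives the two identities.
Since $|\p_x\log|\psi||\le\eta+|q|$ and $\nr q{L^2}^2\le\ka$, the function $|\psi|$ changes by a bounded factor on intervals of length $\ka^{-1}$.
Hence $n_\xi\gtrsim\eta\ka^{-1}|\psi|^2$.
Integrating the same identity for $\phi$ from $-\infty$ gives $|\phi_1|>|\phi_2|$. Thus
\[ |a|\ge|\phi_1|(|\psi_2|-|\psi_1|)\ge\frac{|\phi|\,n_\xi}{2|\psi|}.\qedhere \]
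\end{proof}

Let $p=(0,y)$ and $p'=(t,x)$ with $|t|\le1$, and put
\[ \Delta_\xi:=\theta_\xi(p')-\theta_\xi(p). \]
Let $\mathcal T(\mu)$ be the transfer matrix: $\gamma(p')=\mathcal T(\mu)\gamma(p)$ for all solutions $\gamma$ of \eqref{lax} with parameter $\mu$.
In general $\mathcal T$ is exponentially large in $\ka$.
The next lemma shows that it is polynomially bounded when $p$ and $p'$ lie near the same level curve of $\theta_\xi$, even for real $\mu$.

\begin{lem}\label{lem_curve}
With absolute constants, we have
\begin{align}
|\mathcal T(\mu)|^2&\lec m_\xi(p)m_\xi(p')e^{C|\Delta_\xi|}&&\text{for }\mu\in\mathbb C,\ |\mu-\xi|\le2\eta,\label{T}\\
|\Delta_{\xi'}|&\lec1+|\Delta_\xi|&&\text{for }\xi'\in\R,\ |\xi'-\xi|\le\eta.\label{harnack}
\end{align}
\end{lem}

\begin{proof}
Let $\la=\xi+i\eta$, and drop the subscript $\xi$.
The vector $\psi^\dagger:=(\bar\psi_2,\bar\psi_1)^T$ solves \eqref{lax} with parameter $\bar\la$, and $\det(\psi^\dagger,\psi)=n$.
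For a solution $\gamma$ with parameter $\mu$, put
\[ Z:=n^{-1/2}\big(\det(\gamma,\psi),\ \det(\gamma,\psi^\dagger)\big). \]
Then $\gamma=n^{-1/2}(Z_1\psi^\dagger-Z_2\psi)$, so that
\begin{equation}\label{Z}
|\gamma|^2\le2m|Z|^2,\qquad|Z|^2\le2m|\gamma|^2,\qquad|Z_2|^2-|Z_1|^2=|\gamma_2|^2-|\gamma_1|^2.
\end{equation}
Write $\sg_3=\operatorname{diag}(1,-1)$ and $\mathsf Q=\big(\begin{smallmatrix}0&q\\ \bar q&0\end{smallmatrix}\big)$.
The matrices in \eqref{lax} are traceless.
Hence, for solutions $\gamma,\gamma'$ with parameters $\mu,\mu'$ and for $c\in\R$,
\begin{align}
\p_x\det(\gamma,\gamma')&=-i(\mu-\mu')\det(\sg_3\gamma,\gamma'),\label{Wx}\\
(\p_t+c\p_x)\det(\gamma,\gamma')&=(\mu-\mu')\det\big([2\mathsf Q-i(c+2\mu+2\mu')\sg_3]\gamma,\gamma'\big).\label{Wt}
\end{align}
From \eqref{Z} and \eqref{Wx} we obtain
\begin{equation}\label{Zx}
|\p_xZ|\lec\eta m|Z|\sim\p_x\theta\,|Z|.
\end{equation}

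Since $\p_x\theta\ge2\eta$, the level curve of $\theta$ through $p$ is a smooth graph over the whole time axis.
Let $c$ be its velocity and $\mathcal C:=2\mathsf Q-i(c+4\xi)\sg_3$.
As $n$ is constant on this curve, \eqref{Wt} for the pair $(\psi^\dagger,\psi)$ gives
\[ \det(\mathcal C\psi^\dagger,\psi)=0. \]
We have $\det(\sg_3\psi^\dagger,\psi)=|\psi|^2$, so $|c+4\xi|\le2|q|$, and $\mathcal C$ has norm at most $4|q|$.
Because $\mathcal C$ is traceless, $\det(\mathcal C\gamma,\gamma')=-\det(\gamma,\mathcal C\gamma')$ for all vectors.
It follows that
\[ \mathcal C\psi^\dagger=k_1\psi,\qquad\mathcal C\psi=k_2\psi^\dagger,\qquad|k_1|,|k_2|\le4|q|. \]
Now apply \eqref{Wt} to $(\gamma,\psi)$ and $(\gamma,\psi^\dagger)$.
In both cases the prefactor is $O(\eta)$ and the matrix is $\mathcal C+O(\eta)$.
Since $\mathcal C$ exchanges the directions of $\psi$ and $\psi^\dagger$, its contribution carries no factor $m$. Thus, along the curve,
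\[ |(\p_t+c\p_x)Z|\lec(\eta|q|+\eta^2m)|Z|\lec(\eta|q|+1)|Z|. \]
We follow the curve from $p$ to time $t$ using \eqref{L1Linf}, and then move to $p'$ using \eqref{Zx}. For $\gamma\neq0$ this gives
\begin{equation}\label{logZ}
\big|\log|Z(p')|-\log|Z(p)|\big|\lec1+|\Delta_\xi|.
\end{equation}
Together with \eqref{Z}, this proves \eqref{T}.

For \eqref{harnack}, let $\gamma$ be the Jost solution $\psi$ with parameter $\xi'+i\eta$.
Integrating \eqref{Wx} from $+\infty$ and using the Cauchy--Schwarz inequality and Lemma~\ref{lem_m}, we get $|Z_2|^2\lec n_{\xi'}$.
By \eqref{Z}, $|Z_2|^2=|Z_1|^2+n_{\xi'}$.
Hence $|Z|^2\sim n_{\xi'}$, and \eqref{logZ} becomes \eqref{harnack}.
\end{proof}

\section{The linearized estimate}\label{sec_lin}

We now prove Proposition~\ref{prop_key}.
We may assume that $t\ne0$ and, by density, that $w_0:=w(0)\in C_c^\infty$.
Fix $h\in C_c^\infty$.
For $j,k\in\{1,2\}$ define
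\[ G_1^{jk}:=\frac{\phi_j(p')\psi_k(p)}a,\qquad G_2^{jk}:=\frac{\psi_j(p')\phi_k(p)}a,\qquad D:=G_1-G_2. \]
With $(c_1,c_2):=(-\bar h,h)(x)$ and $(d_1,d_2):=(-\bar w,w)(p)$, put
\[ Q(G,G'):=\sum_{j,k}c_jd_kG^{jk}G'^{jk},\qquad Q(G):=Q(G,G). \]
Computing $\mathcal T$ from the fundamental matrix $(\phi,\psi)$, we find $\mathcal T_{j1}=D^{j2}$ and $\mathcal T_{j2}=-D^{j1}$.
For real $\la$ we have $\mathcal T_{22}=\overline{\mathcal T_{11}}$ and $\mathcal T_{21}=\overline{\mathcal T_{12}}$, so
\begin{equation}\label{real}
Q(D)\in\R\qquad\text{for }\la\in\R.
\end{equation}
Also, with $g_j:=\phi_j\psi_j/a$,
\begin{equation}\label{alg}
\begin{gathered}
Q(G_1)-Q(D)=2Q(G_1,G_2)-Q(G_2),\\
Q(G_1,G_2)=\sum_{j,k}c_jd_kg_j(p')g_k(p).
\end{gathered}
\end{equation}

The next formula is a form of the completeness relation of \cite{Ka76}. We include its short proof.

\begin{lem}\label{lem_rep}
We have
\[ \Im\int w(t)\bar h\,dx=-\frac1\pi\lim_{M\to\infty}\Im\int_{-M}^M\iint Q(G_1)\,dx\,dy\,d\la. \]
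\end{lem}

\begin{proof}
By \eqref{lax}, the pair $(\psi_1^2,\psi_2^2)$ solves the same linear system as $(w,\bar w)$.
Hence $\int(w\psi_2^2-\bar w\psi_1^2)\,dy$ is independent of time for real $\la$, and in this proof we may take $p=(t,y)$.
By \eqref{real} and \eqref{alg}, for real $\la$ the double integral has the same imaginary part as
\[ \Theta(\la):=\iint_{x<y}Q(G_1)\,dx\,dy+\iint_{x>y}\big(2Q(G_1,G_2)-Q(G_2)\big)\,dx\,dy. \]
This function is continuous in $\Im\la\ge0$ and holomorphic in $\Im\la>0$.
By \eqref{asym}, for large $|\la|$,
\begin{align*}
\Theta(\la)&=-\iint_{x<y}\bar h(x)w(t,y)e^{2i\la(y-x)}+\iint_{x>y}h(x)\bar w(t,y)e^{2i\la(x-y)}+O\Big(\frac1{|\la|\LR{\Im\la}}\Big)\\
&=\frac1\la\Im\int w(t)\bar h\,dx+O\Big(\frac1{|\la|\LR{\Im\la}}\Big).
\end{align*}
Closing the contour by a large semicircle gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
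At $\la=\xi+i\eta$, Lemma~\ref{lem_m} and $|\psi|^2=m_\xi e^{-\theta_\xi}$ give
\begin{equation}\label{G}
|G_1|^2\le4m_\xi(p)m_\xi(p')e^{\Delta_\xi},\qquad|G_2|^2\le4m_\xi(p)m_\xi(p')e^{-\Delta_\xi}.
\end{equation}
We shall therefore use $G_1$ where $\Delta_\xi$ is negative and $G_2$ where it is positive.

\step{Deformation of the contour}
Let $\chi$ be real and smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.
For $l\in\mathbb Z$ put $I_l:=[l\eta,(l+1)\eta]$, $\chi_l:=\chi(\Delta_{l\eta})$, and
\begin{align*}
\mathcal E_l&:=Q(G_1)-(1-\chi_l)Q(D)\\
&\;=\chi_lQ(G_1)-(1-\chi_l)Q(G_2)+2(1-\chi_l)Q(G_1,G_2).
\end{align*}
By \eqref{real}, we may replace $Q(G_1)$ by $\mathcal E_l$ on $I_l$ in Lemma~\ref{lem_rep}.
The cutoff $\chi_l$ depends on $(x,y)$ but not on $\la$, so Cauchy's theorem applies to $\mathcal E_l$ on the rectangle $I_l+i[0,\eta]$.

The two outermost vertical sides give no contribution in the limit.
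Indeed, by \eqref{asym}, $\Delta_\xi=8\eta\xi t+O(1)$ for $(x,y)$ in a compact set.
At the end where $\xi t\to-\infty$ we thus have $\chi_l=1$, and at the other end $\chi_l=0$.
At both ends $\mathcal E_l=O(e^{-8|t\Re\la|\Im\la}+|\la|^{-2})$.
We conclude that
\begin{equation}\label{contour}
\begin{split}
\Big|\Im\int w(t)\bar h\,dx\Big|&\le\sum_l\int_{I_l}\Big|\iint\mathcal E_l\big|_{\la=\xi+i\eta}\,dx\,dy\Big|\,d\xi\\
&\quad+\sum_l\int_0^\eta\Big|\iint(\chi_{l+1}-\chi_l)Q(D)\big|_{\la=(l+1)\eta+i\eta'}\,dx\,dy\Big|\,d\eta'.
\end{split}
\end{equation}

Let $\xi\in I_l$.
By \eqref{harnack}, if $|\Delta_{\xi'}|\le1$ for some $\xi'\in I_l$, then $|\Delta_\xi|\le C$.
The intermediate value theorem now shows that $\Delta_\xi\le C$ on the support of $\chi_l$, that $\Delta_\xi\ge-C$ on the support of $1-\chi_l$, and that $|\Delta_\xi|\le C$ on the support of $\chi_{l+1}-\chi_l$.
By \eqref{G} and \eqref{T}, each of the matrices $G=G_1,G_2,D$ in \eqref{contour} therefore satisfies
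\begin{equation}\label{ker}
|G|^2\lec m_\xi(p)m_\xi(p')e^{-|\Delta_\xi|}
\end{equation}
on the support of the cutoff multiplying $Q(G)$.
For $D$ this holds with every $\xi\in I_l$.

\step{Estimate for fixed $\xi$}
Define $h_\xi:=(\ka+\p_x)^{-1}(e^{2i\xi x}h)$, define $w_{0,\xi}$ from $w_0$ in the same way, and put
\[ H(\xi):=\nr{(\ka+|q(t)|)h_\xi}{L^2},\qquad W(\xi):=\nr{(\ka+|q(0)|)w_{0,\xi}}{L^2}. \]
Then $c_1=-e^{2i\xi x}(\ka+\p_x)\overline{h_\xi}$ and $c_2=e^{-2i\xi x}(\ka+\p_x)h_\xi$, and similarly for $d_1,d_2$.
We integrate by parts once in $x$ and once in $y$.
The columns of $G$ solve the first equation of \eqref{lax} in $x$, and its rows solve it in $y$.
For two such solutions with $|\la-\xi|\le2\eta$,
\begin{equation}\label{demod}
|\p_x(e^{\pm2i\xi x}\gamma_j\gamma_j')|\lec\eta|\gamma_j\gamma_j'|+|q||\gamma||\gamma'|,
\end{equation}
with the sign $+$ for $j=1$ and $-$ for $j=2$.
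A derivative of a cutoff costs $O(\ka)$ by Lemma~\ref{lem_m}.
By \eqref{ker}, each double integral involving $Q(G_1)$, $Q(G_2)$ or $Q(D)$ is at most a constant times
\[ \iint m_\xi(p)m_\xi(p')e^{-|\Delta_\xi|}\,(\ka+|q(p')|)|h_\xi(x)|\,(\ka+|q(p)|)|w_{0,\xi}(y)|\,dx\,dy. \]
Since $m_\xi\,dx=d\theta_\xi/(2\eta)$ and $m_\xi\lec\ka^2$, Schur's test bounds this by $C\ka^3H(\xi)W(\xi)$.

For $Q(G_1,G_2)$ we use the product form in \eqref{alg}.
By Lemma~\ref{lem_m}, $g_j$ is bounded and $\p_xg_j=\mp2i\la g_j+O(\ka^2|q|)$.
Solving this equation, we get $\nr{g_j}{L^2_x}\lec\eta^{-1}\ka^2\nr q{L^2}\le\ka^{7/2}$.
After the same integration by parts, \eqref{demod} bounds the factor in $x$ by
\[ \int(\ka|g_j|+\ka^2|q|)|h_\xi|\,dx\lec\ka^{7/2}H(\xi), \]
and likewise in $y$.
In the second sum of \eqref{contour} we average our bound over $\xi\in I_l$. Altogether,
\begin{equation}\label{HW}
\Big|\Im\int w(t)\bar h\,dx\Big|\lec\ka^7\int_\R H(\xi)W(\xi)\,d\xi.
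\end{equation}

\step{Integration in $\xi$}
Let $|r|\le\frac25$. By Plancherel's theorem,
\[ \int\LR\xi^{2r}\nr{h_\xi}{L^2}^2\,d\xi\lec\iint\frac{\LR\xi^{2r}|\hat h(\xi')|^2}{\LR{\xi'+2\xi}^2}\,d\xi\,d\xi'\lec\nr h{H^r}^2. \]
Next, $h_\xi(x)=\int e^{2i\xi y}\mathbf 1_{y<x}e^{-\ka(x-y)}h(y)\,dy$.
The function $\mathbf 1_{y<x}e^{-\ka(x-y)}$ of $y$ is an average of characteristic functions of intervals, and these are uniformly bounded multipliers on $H^r$ for $|r|<\frac12$ \cite{S67}.
Hence
\[ \sup_x\int\LR\xi^{2r}|h_\xi(x)|^2\,d\xi\lec\nr h{H^r}^2. \]
The two bounds give $\nr{\LR\xi^rH}{L^2}\lec\ka\nr h{H^r}$, and similarly for $W$.
The right side of \eqref{HW} is thus $O(\ka^9\nr h{H^{-r}}\nr{w_0}{H^r})$, and the proposition follows by duality.
\end{proof}

\section{Global well-posedness}\label{sec_gwp}

In this section $f(v)=-v^3$, and $(v,\beta)$ is a real $H^\infty$ solution of
\[ \p_tv=\p_x\beta,\qquad\p_t\beta=\p_x(v-\p_x^2v+v^3). \]
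Such solutions are global by conservation of energy.
The function $u=v+iJ^{-2}\p_x\beta$ satisfies
\[ \cS u=F:=\tfrac12(u-\bar u)+v^3-J^{-2}v^3. \]
Write $v_K:=P_{\le K}v$, $\beta_K:=P_{\le K}\beta$, and
\[ e_K:=\tfrac12\big(\beta_K^2+v_K^2+(\p_xv_K)^2\big)+\tfrac14v_K^4,\qquad E_K(t):=\int e_K\,dx. \]

\begin{prop}\label{prop_ac}
Let $\delta>0$ be sufficiently small, let $0<T'\le T$, and let $N$ be large depending on $\delta$ and $T$.
Suppose that $E_K(t)\le K^{2+\delta}$ for all $K\ge N$ and $t\in[0,T']$.
Then $|E_K(t)-E_K(0)|\le K^2$ for these $K$ and $t$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_main} (II)]
Fix such a $\delta\le\e_0$ and put $\e_1:=\delta/4$.
Let $T>0$, and approximate $(v_0,\beta_0)$ in $H^s\times H^{s-1}$ by $H^\infty$ data.
Uniformly for these data, $E_K(0)\lec K^{2+2|s|}+K^{1+4|s|}$.
Hence $E_K(0)+K^2\le\frac12K^{2+\delta}$ for all $K\ge N$, if $N$ is large.
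The function $\sup_{K\ge N}K^{-2-\delta}E_K(t)$ is continuous, so by Proposition~\ref{prop_ac} it stays below $1$ on $[0,T]$.

Since $\nr{P_Ku}{L^2}^2\lec K^{-2}E_{2K}$ and $\nr{P_{\le N}u}{L^2}^2\lec E_N$, the approximating solutions are bounded in $C([0,T];H^{-\e_0})$.
By uniqueness they are the solutions of part (I).
We can therefore apply (I) on finitely many intervals of equal length, and they converge in $C([0,T];H^s)$ to the required solution.
Negative times are treated by time reversal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_ac}]
The idea is that a high-frequency wave overtakes the low-frequency energy only once.
We express this through bilinear estimates on the whole time interval.

\step{Conventions}
Spacetime norms are taken on $[0,T']\times\R$.
Fix a dyadic $N_1\sim N^{1-\delta}$, a large absolute dyadic constant $C_0$, and $C_1:=2^{10}C_0$.
All dyadic frequencies below are at least $N_1/C_1$.
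We write $X\lap Y$ if $X\le C(\delta,T)K_*^{C\delta}Y$, where $K_*$ is the largest frequency involved and the constant in the exponent is absolute.

Split each $P_K$ into $O(1)$ multipliers $P_I$ with real symbols, smooth at scale $K$ and supported in intervals $I$ of length at most $K/1000$.
We do this symmetrically under $I\mapsto-I$.
We call $u_I:=P_Iu$ a \emph{band} of \emph{size} $K_I:=K$.
The hypothesis, together with $\nr{v_K}{L^\infty_x}^3\lec E_K$, gives
\begin{equation}\label{basic}
E_K\lap K^2,\qquad\nr{u_I}{L^\infty_tL^2_x}\lap1,\qquad\nr{v_K}{L^\infty}^2\lap K^{4/3}.
\end{equation}
Every estimate for a product below holds uniformly when the factors are translated independently in $x$.
Such estimates are unaffected by Fourier multipliers with integrable kernels, and we omit these multipliers in pointwise bounds.

\step{Conservation laws}
Choose $\varphi\sim\LR x^{-2}$ with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset[-10^{-3},10^{-3}]$, for instance a Fej\'er kernel convolved with a Gaussian.
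Put $\varphi_K:=K\varphi(K\cdot)$ and $\tilde e_K:=\varphi_K*e_K$.
A direct computation gives $\p_t\tilde e_K+\p_xj_K=s_K$, where
\begin{align*}
j_K&:=-\varphi_K*\big(\beta_K(v_K-\p_x^2v_K+v_K^3)+\p_xv_K\p_x\beta_K\big),\\
s_K&:=\varphi_K*\big(\beta_K\p_x(P_{\le K}v^3-v_K^3)\big).
\end{align*}
The frequency localization, the shape of $\varphi$ and $|v_K|\le K$ imply, with absolute constants,
\begin{equation}\label{slow}
e_K+K^{-1}|j_K|+K^{-2}|\p_x^2\tilde e_K|\lec\tilde e_K,\qquad\tilde e_K(x+y)\lec\LR{Ky}^2\tilde e_K(x).
\end{equation}

Now let $u_I$ be a band of size $K$, and let $\ell:=v_{K/C_1}$.
We remove the term $\ell^2P_I\bar u$ from its equation by a normal form. Put
\begin{gather*}
V:=\tfrac32\ell^2-\tfrac12,\qquad U:=\p_x^{-2}P_I\bar u,\\
w_I:=u_I-\tfrac12VU,\qquad f_I:=P_Iv^3-3\ell^2P_Iv.
\end{gather*}
Using $\cS\bar u=2\p_x^2\bar u-\bar F$, we find $\cS w_I=(V+1)w_I+f_I+f_I'$, where
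\[ f_I':=\tfrac12(V+1)VU-J^{-2}P_Iv^3+\tfrac12V\p_x^{-2}P_I\bar F-\tfrac12(\cS V)U-V_xU_x. \]
Write $|u_{\pm I}|:=|u_I|+|u_{-I}|$.
By \eqref{basic} and $\p_t\ell=\p_x\beta_{K/C_1}$,
\begin{equation}\label{nf}
\begin{gathered}
|w_I-u_I|\lec K^{-2}\LR\ell^2|u_{-I}|\lap K^{-2/3}|u_{-I}|,\\
|f_I'|\lap\big(K^{-2}\LR\ell^4+K^{-1}|\ell|\,\tilde e_{K/C_1}^{1/2}\big)|u_{\pm I}|+K^{-2/3}|f_I|.
\end{gathered}
\end{equation}
Let $\rho_I:=|w_I|^2$, $p_I:=\Im(\bar w_I\p_xw_I)$ and $\Sigma_I:=2|\p_xw_I|^2-\frac12\p_x^2\rho_I$.
With $g:=f_I+f_I'$, we have
\begin{align*}
\p_t\rho_I+2\p_xp_I&=s_I^0:=2\Im(\bar w_Ig),\\
\p_tp_I+\p_x\Sigma_I&=s_I^1:=-V_x\rho_I+\Re(\bar g\,\p_xw_I-\bar w_I\p_xg).
\end{align*}

We measure the sources by
\[ \Phi_K:=K^{-2}\nr{s_K}{L^1}+\sum_{K_I=K}\big(\nr{s^0_I}{L^1}+K^{-1}\nr{s^1_I}{L^1}\big), \]
and we put
\[ \Lambda_K:=\max(1,N/K)^{10/\delta},\qquad\Psi:=1+\sup_{K\ge N_1}\Phi_K/\Lambda_K,\qquad L_K:=\Lambda_K\Psi. \]
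Since the solution is smooth, $\Psi<\infty$.
The weight $\Lambda_K$ makes the bilinear estimates below trivial at frequencies comparable to $N_1$, where $L_K\gtrsim N^{10}$.
We shall prove
\begin{equation}\label{goal}
\Phi_K\lap K^{-1/4}L_K\qquad(K\ge N_1).
\end{equation}
For small $\delta$ and large $N$ this gives $\Phi_K\le\frac12L_K$.
Then $\Psi\le2$, and $\Phi_K\le1$ for $K\ge N$.
This proves the proposition, because $|E_K(t)-E_K(0)|\le\nr{s_K}{L^1}$.

\step{Bilinear estimates}
We claim that
\begin{align}
\iint\tilde e_K|u_I|^2&\lap K^2K_I^{-1}L_K&&\text{if }K_I\ge C_0K,\label{B1}\\
\nr{\p_x(u_I\bar u_{I'})}{L^2}^2&\lap K_IL_{K_{I'}}&&\text{if }K_I\ge K_{I'}.\label{B2}
\end{align}
Suppose that $\p_t\varrho_k+\p_x\jmath_k=\varsigma_k$ and $M_k:=\nr{\varrho_k}{L^\infty_tL^1_x}$ for $k=1,2$.
Differentiating $\iint_{x<y}\varrho_1(x)\varrho_2(y)\,dx\,dy$ in time gives
\begin{equation}\label{divcurl}
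\Big|\iint(\varrho_1\jmath_2-\varrho_2\jmath_1)\,dx\,dt\Big|\le2M_1M_2+M_1\nr{\varsigma_2}{L^1}+M_2\nr{\varsigma_1}{L^1}.
\end{equation}

For \eqref{B1} with $K\ge N_1$, apply this to $\tilde e_K$ and $p_I$.
The right side is $\lap K^2K_IL_K$.
Since $w_I$ has frequencies $|\xi|\sim K_I$, the second part of \eqref{slow} gives $\int\tilde e_K|w_I|^2\lec K_I^{-2}\int\tilde e_K|\p_xw_I|^2$.
For $C_0$ large, the first part then yields
\[ \int(\tilde e_K\Sigma_I-p_Ij_K)\,dx\ge\int\tilde e_K|\p_xw_I|^2\,dx\gtrsim K_I^2\int\tilde e_K|w_I|^2\,dx. \]
This proves \eqref{B1} for $w_I$.
We pass to $u_I$ by \eqref{nf}, absorbing the error after taking the supremum over translations and over $\pm I$.
If $K<N_1$ and $K_I\ge C_0N_1$, we use $\tilde e_K\lec\tilde e_{N_1}$.
In the remaining case $K_I\sim N_1$, and the trivial bound $\lap K^2K_I$ suffices.

If $K_I\ge2C_0K_{I'}$, then \eqref{B2} follows from \eqref{B1} and $|u_{I'}|^2\lec K_{I'}^{-2}\tilde e_{2K_{I'}}$.
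Otherwise the two sizes are comparable, and we may assume $K_{I'}\ge N_1$, the other case being trivial.
We apply \eqref{divcurl} to $(\rho_I,p_{I'})$ and to $(\rho_{I'},p_I)$, and use the identity
\[ \int(\rho_I\Sigma_{I'}+\rho_{I'}\Sigma_I-4p_Ip_{I'})\,dx=2\int|\p_x(w_I\bar w_{I'})|^2\,dx. \]
This gives \eqref{B2} for $w_I,w_{I'}$.
By \eqref{nf}, \eqref{B1} and Bernstein's inequality, replacing $w_I,w_{I'}$ by $u_I,u_{I'}$ changes the $L^2$ norm by $\lap K_I^{-1}(K_IL_{K_I})^{1/2}K_I^{1/2}=L_{K_I}^{1/2}$, which is acceptable.

From now on fix $K\ge N_1$, and write $L:=L_K\sim L_{K/C_1}$ and $\ell:=v_{K/C_1}$.
For bands of size greater than $K/C_1$, we deduce
\begin{align}
\nr{\tilde e_{K/C_1}^{1/2}u_I}{L^2}^2+\nr{\ell u_I}{L^2}^4&\lap K^2K_I^{-1}L&&\text{if }K_I\ge K/1000,\label{Ba}\\
\nr{u_Iu_{I'}}{L^2}^2&\lap K_I^{-1}L&&\text{if }\operatorname{dist}(I,I')\gtrsim K_I\ge K_{I'},\label{Bb}\\
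\nr{u_I}{L^4}^4&\lap(K_IL)^{1/3}.\label{Bc}
\end{align}
Here \eqref{Ba} follows from \eqref{B1} and the Cauchy--Schwarz inequality, and \eqref{Bb} from \eqref{B2}.
For \eqref{Bc} we combine \eqref{B2} with $\nr\rho{L^2_x}^2\lec\nr\rho{L^1_x}^{4/3}\nr{\p_x\rho}{L^2_x}^{2/3}$ for $\rho=|u_I|^2$.

\step{Estimate of the sources}
Let $K_I=K$. The main terms in $\Phi_K$ are the quartic expressions
\[ \cN_1:=K^{-2}s_K,\quad\cN_2:=\Im(\bar u_If_I),\quad\cN_3:=K^{-1}\Re(\bar f_I\p_xu_I-\bar u_I\p_xf_I). \]
We claim that
\begin{equation}\label{N}
\sum_{k=1}^3\nr{\cN_k}{L^1}\lap K^{-1/4}L,\qquad\nr{\bar u_If_I}{L^1}+\nr{u_{-I}f_I}{L^1}\lap K^{1/3}L.
\end{equation}
This implies \eqref{goal}.
Indeed, by \eqref{nf}, \eqref{Ba} and the second bound in \eqref{N}, all other terms of $s_I^0$ and $K^{-1}s^1_I$ have $L^1$ norm $\lap(K^{-1}+K^{-1/4}+K^{-1/3})L$.

To prove \eqref{N}, decompose each factor into its \emph{low} part, given by $P_{\le K/C_1}$, and bands or their conjugates.
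A band of $\beta_K$ is $O(K)$ times a band of $u$ or $\bar u$.
With $v=\ell+h$ we have
\[ f_I=3[P_I,\ell^2]h+3P_I(\ell h^2)+P_Ih^3. \]
Consider a nonzero term, and let $K_1$ be the largest size of a band in it.
Then $K_1\ge K/4$, because $P_{\le K}v^3-v_K^3$ vanishes on inputs of frequency at most $K/3$.
The signed sum of the four frequencies has modulus at most $K/100$.
For $\cN_1$ this is due to $\varphi_K$, and for the other expressions to the length of $I$.
Hence a second factor is a band of size at least $K_1/16$, and at most two factors are low.
Call two bands \emph{separated} if their intervals are at distance at least $K_1/100$.

\emph{Two low factors.}
If both are $\ell$, they occur in a commutator $[P_I,\ell^2]$ or $[P_{\le K},\ell^2]$, which replaces $\ell^2$ by $K^{-1}\ell\,\p_x\ell$.
Otherwise we are in $\cN_1$, and the low factors occur as $K^{-1}\ell\,\beta_{K/C_1}$.
In both cases \eqref{Ba} gives the bound
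\[ K^{-1}(K^2K_1^{-1}L)^{3/4}\lec K_1^{-1/4}L. \]

\emph{One low factor.}
The signed sum of the three band frequencies has modulus at most $K_1/20$, so two of the bands are separated.
We can choose them so that the third has size at least $K_1/100$.
Indeed, if the smallest band has size less than $K_1/100$, we pair it with the largest.
By \eqref{Ba} and \eqref{Bb} we obtain the bound
\[ (K^2K_1^{-1}L)^{1/4}(K_1^{-1}L)^{1/2}\lec K_1^{-1/4}L. \]
If the low factor is $K^{-1}\beta_{K/C_1}$ rather than $\ell$, we get $K_1^{-1}L$.

\emph{No low factor.}
If two bands are separated, \eqref{Bb} and \eqref{Bc} give
\[ (K_1^{-1}L)^{1/2}(K_1L)^{1/6}\le K_1^{-1/3}L. \]
Otherwise all four frequencies lie within $K_1/50$ of each other.
Then $K_1\sim K$, and exactly two factors are conjugated.
By \eqref{Bc} these terms are $\lap K^{1/3}L$, which is enough for the second bound in \eqref{N}.

For $\cN_k$ there is a cancellation.
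Collect its terms with two conjugates into one form in $(u,\bar u,u,\bar u)$.
In the region under consideration its symbol satisfies $|\p^\alpha\mathfrak m|\lec K^{-|\alpha|}$.
The value $\mathfrak m(\xi,\xi,\xi,\xi)$ is the mean of $\cN_k$ at $u=e^{i\xi x}$, and this mean is zero.
For $\cN_1$, the reason is that $v$ and $\beta$ are then even, so $s_K$ is odd.
For $\cN_2$ and $\cN_3$, the coefficients of $e^{i\xi x}$ in $u_I$ and $f_I$ are real.
By Taylor's formula,
\[ \mathfrak m=K^{-1}\big((\xi_1-\xi_2)\mathfrak m_1+(\xi_3-\xi_2)\mathfrak m_2+(\xi_3-\xi_4)\mathfrak m_3\big), \]
where the $\mathfrak m_j$, after a smooth cutoff, have kernels bounded in $L^1$.
By \eqref{B2} and \eqref{Bc}, these terms are
\[ \lap K^{-1}(KL)^{1/2}(KL)^{1/6}\le K^{-1/3}L. \]

There are $O((\log K_1)^3)$ terms for each $K_1$.
For small $\delta$, summation over $K_1\ge K/4$ proves \eqref{N}, and with it the proposition.
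\end{proof}

\end{document}
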